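\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{Weak perturbation of $V$-geometrically ergodic Markov chains without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferr\'e, Herv\'e and Ledoux deduced from the Keller-Liverani theorem that $V$-geometric ergodicity survives weak perturbations under a uniform drift inequality, at any rate above both the unperturbed rate and the drift rate. We give a one-page proof, with the same range of rates and with explicit constants. It uses a telescoping sum, a scalar recursion and the Banach fixed point theorem. When the drift inequality involves several steps, the uniformity claimed in the original statement needs a finiteness condition, which we show to be necessary and sufficient.
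\end{abstract}

\section{Introduction and statements}

Consider a measurable space $(\X,\cX)$, a measurable function $V:\X\to[1,+\infty)$, and Markov kernels $P_\eps$ on $\X$ indexed by $\eps\in(-\eps_0,\eps_0)$. Suppose that $P_0$ is $V$-geometrically ergodic: it has an invariant probability measure $\pi_0$ with $\pi_0(V)<\infty$ and, for some $c\in(0,+\infty)$ and $\kappa_1\in(0,1)$,
\begin{equation}\label{VG}
\forall n\geq0,\ \forall x\in\X,\quad \sup_{|f|\leq V}\big|P_0^nf(x)-\pi_0(f)\big|\leq c\,\kappa_1^n\,V(x). \tag{$V_1$}
\end{equation}
Two questions arise when $P_\eps$ is close to $P_0$.
{\it
\begin{enumerate}[(I)]
\item Do the iterates of $P_\eps$ converge in the same sense to an invariant probability measure $\pi_\eps$, and at what rate?
\item How far is $\pi_\eps$ from $\pi_0$?
\end{enumerate}}

Kartashov's theory \cite{Kar} answers both when $P_\eps-P_0$ is small as an operator on the $V$-weighted supremum space. This hypothesis already fails for a linear autoregression whose coefficient is perturbed \cite[Ex.~1]{FHL}. After earlier work of Shardlow and Stuart \cite{SS}, Ferr\'e, Herv\'e and Ledoux \cite[Th.~1]{FHL} treated perturbations that are small only on bounded test functions, under a uniform drift inequality. They apply the Keller-Liverani theorem \cite{KL} to the adjoint operators, identify the perturbed eigenvalue, bring its eigenprojection back from the dual space, and recover a probability measure by the Vitali-Hahn-Saks theorem. The explicit rates obtained later in \cite{HL} also rest on the Keller-Liverani theorem.

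Elementary arguments are known for parts of the problem. For {\it(II)}, once $\pi_\eps$ is known to exist, it is enough to compare the two chains over a finite time; see \cite{SS}, \cite[Prop.~2.1]{HL} and \cite{RS}. For {\it(I)}, one can check drift and minorization conditions for $P_\eps$ and apply Harris' theorem \cite{RRS,HM,JM}. One can also, as is done for transfer operators in \cite{CR,Gal,GNS}, combine a finite-time comparison with a Doeblin-Fortet inequality, to show that some power of the perturbed operator contracts the measures of mass zero. These answers to {\it(I)} give some rate smaller than one, but to our knowledge they have not been shown to give the rates of \cite{FHL}.

The purpose of this note is to obtain the whole theorem, rates included, from one short direct argument. The closest works are \cite{CR,Gal,GNS}, from which we take the idea of contracting measures of mass zero. The device of fixing a large power before letting $\eps\to0$ is already in \cite{BY}. Our observation is that the finite-time comparison should be inserted at \emph{every} use of the drift inequality. The problem then reduces to a first-order scalar recursion, and nothing is lost in the rate (see Remark~\ref{rem-rate}).

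\paragraph{Notations.}
For $\beta\in[0,1]$, let $\cB_\beta$ be the space of measurable $f:\X\to\C$ with finite norm $\|f\|_\beta:=\sup_\X|f|/V^\beta$. The norm of an operator $T:\cB_\beta\to\cB_{\beta'}$ is written $\|T\|_{\beta,\beta'}$, or $\|T\|_\beta$ if $\beta'=\beta$. For a finite signed measure $\mu$, put
$$\|\mu\|_{\TV}:=|\mu|(\X)=\sup_{|f|\leq1}|\mu(f)|,\qquad \|\mu\|_V:=|\mu|(V).$$
Let $\cM$ be the space of those $\mu$ with $\|\mu\|_V<\infty$. It is complete, because $\mu\mapsto V\cdot\mu$ maps it isometrically onto the space of finite signed measures with the norm $\|\cdot\|_{\TV}$.

\medskip
The hypotheses are those of \cite[Th.~1]{FHL}. Besides (\ref{VG}), we suppose that every $P_\eps$ is a bounded operator on $\cB_1$, that for some integer $N\geq1$, some $\delta\in(0,1)$ and some $L\in(0,+\infty)$
\begin{equation}\label{D}
\forall\eps\in(-\eps_0,\eps_0),\quad P_\eps^NV\leq\delta^NV+L\,1_\X, \tag{D}
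\end{equation}
and that
\begin{equation}\label{C}
\Delta_\eps:=\|P_\eps-P_0\|_{0,1}\longrightarrow0\quad\text{as }\eps\to0. \tag{C}
\end{equation}
Throughout, we set
$$\widehat\kappa:=\max(\kappa_1,\delta),\qquad A:=c+\pi_0(V),\qquad K:=\frac{L}{1-\delta^N}.$$

\begin{theo}\label{main}
Assume {\em(\ref{VG})}, {\em(\ref{D})} and {\em(\ref{C})}, and let $\kappa\in(\widehat\kappa,1)$. There are $\eps_1\in(0,\eps_0]$ and $M<\infty$ with the following properties.
\begin{enumerate}
\item For $|\eps|<\eps_1$, the kernel $P_\eps$ has exactly one invariant probability measure $\pi_\eps$. It satisfies $\pi_\eps(V)\leq K$ and
\begin{equation}\label{rate}
\forall j,r\geq0,\quad \big\|P_\eps^{jN+r}-\pi_\eps(\cdot)1_\X\big\|_1\leq M\,\kappa^{jN}\,\|P_\eps^r\|_1.
\end{equation}
In particular $P_\eps$ is $V$-geometrically ergodic with rate $\kappa$. The uniform estimate
\begin{equation}\label{unif}
\sup_{|\eps|<\eps_1}\big\|P_\eps^n-\pi_\eps(\cdot)1_\X\big\|_1=O(\kappa^n)
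\end{equation}
holds if and only if its left-hand side is finite for all large $n$. This is always the case if $N=1$, and more generally if $\sup_\eps\|P_\eps\|_1<\infty$.
\item For $|\eps|<\eps_1$ and $n\geq0$,
\begin{equation}\label{tv}
\|\pi_\eps-\pi_0\|_{\TV}\leq K\,(c\,\kappa_1^n+nA\Delta_\eps).
\end{equation}
Consequently $\lim_{\eps\to0}\|\pi_\eps-\pi_0\|_{\TV}=0$.
\end{enumerate}
\end{theo}

In \cite[Th.~1]{FHL}, estimate (\ref{unif}) is stated with no finiteness condition. The bound $\sup_\eps\|P_\eps\|_1<\infty$ is implicit there, since it is contained in the hypotheses of \cite{KL}. The next example shows that for $N=2$ the left-hand side of (\ref{unif}) can be infinite for every odd $n$. So the condition cannot be dropped, and Theorem~\ref{main} gives (\ref{unif}) in every case where it is true.

\begin{ex}\label{example}
Take $\X:=\{0,1,2,\ldots\}$, $V(x):=2^x$ and $P_0f:=f(0)1_\X$, so that (\ref{VG}) holds with any $\kappa_1\in(0,1)$. For $\eps\neq0$, choose an odd integer $\ell\geq1/|\eps|$ and put $P_\eps f:=f\circ T$, where
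$$T(x):=\begin{cases}
0&\text{if }x<\ell,\\
x+\ell&\text{if $x\geq\ell$ and $x$ is even},\\
\max(x-\ell-2,0)&\text{if $x\geq\ell$ and $x$ is odd}.
\end{cases}$$
Then $\|P_\eps\|_1=2^\ell$ is finite. The kernels $P_\eps$ and $P_0$ agree at every $x<\ell$, so $\Delta_\eps\leq2^{1-\ell}$ and (\ref{C}) holds. In each of the three cases $T^2(x)\in\{0,x-2\}$. Hence (\ref{D}) holds with $N=2$, $\delta=1/2$ and $L=1$, and $\pi_\eps$ is the Dirac mass at $0$.

For fixed $j$ and large even $x$, we have $T^{2j}(x)=x-2j$ and $T^{2j+1}(x)=x-2j+\ell$. Testing on $f=V$ and letting $x\to\infty$ along the even integers gives
$$\big\|P_\eps^n-\pi_\eps(\cdot)1_\X\big\|_1\geq
\begin{cases}
2^{-n}&\text{if $n$ is even},\\
2^{\ell+1-n}&\text{if $n$ is odd}.
\end{cases}$$
Since $\ell\to\infty$ as $\eps\to0$, the supremum in (\ref{unif}) is infinite for odd $n$, whatever $\eps_1$ is. Moreover no $P_\eps$ with $\eps\neq0$ converges at a rate smaller than $\delta$, so $\delta$ cannot be removed from the definition of $\widehat\kappa$.
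\end{ex}

The quantitative bounds on $\pi_\eps-\pi_0$ that \cite{FHL} draws from resolvent estimates can be recovered as well. The first bound below implies H\"older continuity in $\Delta_\eps$ with any exponent less than one, and the second contains \cite[Cor.~1]{FHL}. Bounds of both kinds are known; see \cite{HL,RS}.

\begin{cor}\label{coro}
In the setting of Theorem~\ref{main}, let $|\eps|<\eps_1$.
\begin{enumerate}[(i)]
\item If $0<\Delta_\eps<1$, then $\|\pi_\eps-\pi_0\|_{\TV}\leq K\big(c+A\lceil\ln\Delta_\eps/\ln\kappa_1\rceil\big)\Delta_\eps$.
\item If $\beta\in(0,1]$ and $S_\beta:=\sum_{n\geq0}\|P_0^n-\pi_0(\cdot)1_\X\|_\beta$ is finite, then
$$\sup_{\|f\|_\beta\leq1}\big|\pi_\eps(f)-\pi_0(f)\big|\leq K S_\beta\,\|P_\eps-P_0\|_{\beta,1}.$$
\end{enumerate}
\end{cor}

\begin{rem}\label{rem-rate}
The usual contraction argument has two phases. A measure of mass zero first evolves for $p$ steps, until it is small in total variation. It then evolves for $q$ more steps, until the drift has made it small in $V$-norm. For small $\eps$, this gives a factor of order $\kappa_1^p+\delta^q$ after $p+q$ steps. When $\kappa_1=\delta$, the best choice $p=q$ yields only the rates above $\widehat\kappa^{1/2}$. In the recursion (\ref{rec}) below, mixing and drift act during the same $n$ steps, and the factor is of order $n\,\widehat\kappa^{\,n}$.
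\end{rem}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Comparison in finite time.} Let $|f|\leq1$ and write
$$P_\eps^nf-P_0^nf=\sum_{i=0}^{n-1}P_0^i\,(P_\eps-P_0)\,P_\eps^{n-1-i}f.$$
Each term has modulus at most $A\Delta_\eps V$, because $|P_\eps^{n-1-i}f|\leq1$ and, by (\ref{VG}), $P_0^iV\leq AV$. Using (\ref{VG}) again, we get $|P_\eps^nf-\pi_0(f)|\leq(c\kappa_1^n+nA\Delta_\eps)V$. Integration against $\mu\in\cM$ gives
\begin{equation}\label{weak}
\|\mu P_\eps^n-\mu(\X)\,\pi_0\|_{\TV}\leq(c\,\kappa_1^n+nA\Delta_\eps)\,\|\mu\|_V.
\end{equation}

\emph{Contraction.} Let $\mu\in\cM$ satisfy $\mu(\X)=0$ and $\|\mu\|_V\leq1$. Put $\mu_j:=\mu P_\eps^{jN}$ and $\theta:=\widehat\kappa^{\,N}$. By (\ref{D}) and then (\ref{weak}),
\begin{equation}\label{rec}
\begin{split}
\|\mu_{j+1}\|_V\leq|\mu_j|(P_\eps^NV)&\leq\theta\,\|\mu_j\|_V+L\,\|\mu_j\|_{\TV}\\
&\leq\theta\,\|\mu_j\|_V+Lc\,\theta^j+jLNA\Delta_\eps.
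\end{split}
\end{equation}
By induction on $k$, it follows that
$$\|\mu_k\|_V\leq\theta^k+kLc\,\theta^{k-1}+k^2LNA\Delta_\eps.$$
As $\theta<\kappa^N$, we may fix $k\geq1$ with $\theta^k+kLc\,\theta^{k-1}\leq\kappa^{kN}/2$. By (\ref{C}), we may then fix $\eps_1$ such that $k^2LNA\Delta_\eps\leq\kappa^{kN}/2$ for $|\eps|<\eps_1$. For these $\eps$ and for $m:=kN$, we have proved that
\begin{equation}\label{contr}
\|\mu P_\eps^m\|_V\leq\kappa^m\,\|\mu\|_V\qquad\text{for all $\mu\in\cM$ with $\mu(\X)=0$}.
\end{equation}

\emph{Conclusion.} Let $|\eps|<\eps_1$. The probability measures in $\cM$ form a nonempty closed set, which $\nu\mapsto\nu P_\eps$ maps into itself. By (\ref{contr}) and the Banach fixed point theorem, $P_\eps^m$ has a unique fixed point $\pi_\eps$ in this set. Since $\pi_\eps P_\eps$ is also such a fixed point, $\pi_\eps$ is $P_\eps$-invariant. Integrating (\ref{D}) against $\pi_\eps$ gives $\pi_\eps(V)\leq K$. Now (\ref{weak}) with $\mu=\pi_\eps$ yields (\ref{tv}). Letting $\eps\to0$ and then $n\to\infty$ proves the second assertion.

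Let $n$ be a multiple of $N$, and write $n=qm+s$ with $0\leq s<m$. Then $N$ divides $s$, so iterating (\ref{D}) gives $P_\eps^sV\leq V+K$. We apply (\ref{contr}) $q$ times, starting from $P_\eps^s(x,\cdot)-\pi_\eps$, and obtain
\begin{equation}\label{point}
\|P_\eps^n(x,\cdot)-\pi_\eps\|_V\leq\kappa^{qm}\big(V(x)+2K\big)\leq M\kappa^nV(x),\qquad M:=(1+2K)\kappa^{-m}.
\end{equation}
This is (\ref{rate}) for $r=0$, and composing on the left with $P_\eps^r$ gives it for all $r$. If $\pi$ is any $P_\eps$-invariant probability measure and $E\in\cX$, then $\pi(E)=\int P_\eps^{jN}(x,E)\,\pi(dx)$ tends to $\pi_\eps(E)$ as $j\to\infty$, by (\ref{point}) and dominated convergence. Hence $\pi=\pi_\eps$.

Finally, suppose that the left-hand side of (\ref{unif}) is finite for $n\geq n_0$. Since $\pi_\eps(V)\leq K$, this is the same as $\sup_{|\eps|<\eps_1}\|P_\eps^n\|_1<\infty$ for $n\geq n_0$. Then (\ref{unif}) follows from (\ref{rate}) with $n_0\leq r<n_0+N$. The converse is trivial. The condition holds with $n_0=0$ when $\sup_\eps\|P_\eps\|_1<\infty$, and if $N=1$ this supremum is at most $\delta+L$.
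\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
For (i), take $n=\lceil\ln\Delta_\eps/\ln\kappa_1\rceil$ in (\ref{tv}), so that $\kappa_1^n\leq\Delta_\eps$.

For (ii) we use the classical Poisson equation argument. Let $\|f\|_\beta\leq1$. The series $g:=\sum_{n\geq0}(P_0^nf-\pi_0(f)1_\X)$ converges in $\cB_\beta$, hence in $\cB_1$. It satisfies $\|g\|_\beta\leq S_\beta$ and $g-P_0g=f-\pi_0(f)1_\X$. Since $\pi_\eps(g)=\pi_\eps(P_\eps g)$, we get
\[
|\pi_\eps(f)-\pi_0(f)|=\big|\pi_\eps\big((P_\eps-P_0)g\big)\big|\leq K\,\|P_\eps-P_0\|_{\beta,1}\,S_\beta.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} V.~Baladi and L.-S.~Young. On the spectra of randomly perturbed expanding maps. \emph{Comm. Math. Phys.} 156 (1993), 355--385.

\bibitem{CR} J.-P.~Conze and A.~Raugi. Limit theorems for sequential expanding dynamical systems on $[0,1]$. In \emph{Ergodic Theory and Related Fields}, Contemp. Math. 430, Amer. Math. Soc., 2007, 89--121.

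\bibitem{FHL} D.~Ferr\'e, L.~Herv\'e and J.~Ledoux. Regular perturbation of $V$-geometrically ergodic Markov chains. \emph{J. Appl. Probab.} 50 (2013), 184--194. Statements are cited from arXiv:1206.1137.

\bibitem{Gal} S.~Galatolo. Statistical properties of dynamics. Introduction to the functional analytic approach. arXiv:1510.02615.

\bibitem{GNS} S.~Galatolo, I.~Nisoli and B.~Saussol. An elementary way to rigorously estimate convergence to equilibrium and escape rates. \emph{J. Comput. Dyn.} 2 (2015), 51--64. arXiv:1404.7113.

\bibitem{HM} M.~Hairer and J.~C.~Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

\bibitem{HL} L.~Herv\'e and J.~Ledoux. Approximating Markov chains and $V$-geometric ergodicity via weak perturbation theory. \emph{Stochastic Process. Appl.} 124 (2014), 613--638. arXiv:1309.2857.

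\bibitem{JM} J.~E.~Johndrow and J.~C.~Mattingly. Error bounds for approximations of Markov chains used in Bayesian sampling. arXiv:1711.05382.

\bibitem{Kar} N.~V.~Kartashov. \emph{Strong Stable Markov Chains}. VSP, Utrecht, 1996.

\bibitem{KL} G.~Keller and C.~Liverani. Stability of the spectrum for transfer operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 28 (1999), 141--152.

\bibitem{RRS} G.~O.~Roberts, J.~S.~Rosenthal and P.~O.~Schwartz. Convergence properties of perturbed Markov chains. \emph{J. Appl. Probab.} 35 (1998), 1--11.

\bibitem{RS} D.~Rudolf and N.~Schweizer. Perturbation theory for Markov chains via Wasserstein distance. \emph{Bernoulli} 24 (2018), 2610--2639.

\bibitem{SS} T.~Shardlow and A.~M.~Stuart. A perturbation theory for ergodic Markov chains and application to numerical approximations. \emph{SIAM J. Numer. Anal.} 37 (2000), 1120--1137.

\end{thebibliography}

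\end{document}
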